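# Exact local density of states of a disordered wire at a superconducting tunnel contact

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the mean local density of states (LDOS) of a time-reversal-symmetric disordered wire at ballistic distance from a tunnel contact to a superconductor. The result is exact within random-matrix theory for any number of channels $N$, any transparency $\Gamma$ and any energy. It is a sum of $N$ double integrals of elementary functions. Previous solutions required $N=1$, $N\to\infty$ or $\Gamma=1$. We show that an opaque barrier produces a pseudogap of the same shape for all $N$, and we obtain the weak-localisation correction to the quasiclassical LDOS in closed form.

## I. Introduction

A superconductor depletes the spectrum of an adjacent normal metal near the Fermi level. In a long disordered wire the depletion takes the form of a pseudogap in the LDOS. The Usadel equation [1] describes this pseudogap as long as localisation can be ignored. That condition always fails at the lowest energies. In a wire with few channels, or behind an opaque barrier, it fails across the whole pseudogap.

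Titov and Schomerus [2] included localisation by expressing the LDOS through the reflection matrix of the wire. For an ideal interface they averaged over disorder at any $N$. With a tunnel barrier they solved the cases $N=1$ and $N\to\infty$. They regarded the finite-$N$ average as analytically intractable, and they left the weak-localisation correction open.

Other treatments of quantum interference in the proximity effect rely on the sigma model, which requires $N\gg1$. Perturbative corrections were discussed in Ref. [3]. Skvortsov, Ostrovsky, Ivanov and Fominov [4] found the LDOS of a localised wire at any distance and for any barrier, but with time-reversal symmetry broken, so that the quasiclassical pseudogap is absent. Khalaf and Ostrovsky [5] constructed the zero mode of the time-reversal-symmetric sigma model and named the proximity effect as a possible application.

The obstacle at finite $N$ is that the barrier couples the reflection eigenvalues to the eigenvectors. The same obstacle arises for chaotic cavities with non-ideal contacts. There the density of reflection eigenvalues was found for broken time-reversal symmetry [6], and the distribution of delay times was reduced to a matrix integral [7]. To our knowledge, the time-reversal-symmetric LDOS has remained unknown for $1<N<\infty$ and $\Gamma<1$.

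In this paper we solve that problem. We keep the model of Ref. [2]. A semi-infinite wire with scattering time $\tau_s$ is attached to a clean superconductor with pair potential $\Delta$, through a barrier with the same transparency $\Gamma$ in every channel. The LDOS is smoothed over a Fermi wave length, normalised to its bulk value, and evaluated at a distance from the barrier much smaller than the mean free path. The product $\Delta\tau_s$ is arbitrary, and $\hbar=1$.

In Sec. II we reduce the LDOS to the mean logarithm of a determinant. In Sec. III we show that all moments of this determinant are given by a one-matrix integral, from which the eigenvectors have disappeared. Section IV contains the main result, Eq. (28).

In Sec. V we turn to the localised regime. For an opaque barrier and $\varepsilon\ll\Delta$ we find, for every $N$,

$$
\bar n=\frac{\pi\beta}{2}\,\bigl[I_0(\beta)-\mathbf L_0(\beta)\bigr],\qquad \beta=\frac{(N+1)\varepsilon\tau_s}{\Gamma},
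\tag{1}
$$

where $I_0$ and $\mathbf L_0$ are the modified Bessel and Struve functions. In Sec. VI we recover the quasiclassical limit and calculate the $1/N$ correction to it.

## II. Green function near the barrier

We work at imaginary energy $\varepsilon=i\omega$, $\omega>0$, and continue to real energies at the end. The reflection matrix of the wire is $r=u\sqrt R\,u^T$. The matrix $u$ is uniform in the unitary group and independent of the diagonal matrix $R$. The variables $\lambda_j=R_j/(1-R_j)$ form the Laguerre ensemble [8,9]

$$
P(\lambda)\propto\prod_{i<j}|\lambda_i-\lambda_j|\prod_je^{-a\lambda_j},\qquad a=(N+1)\,\omega\tau_s .
\tag{2}
$$

According to Ref. [2], the mean LDOS is the boundary value of a function analytic in $\mathrm{Re}\,\omega>0$:

$$
\bar n(\varepsilon)=\mathrm{Re}\,g(-i\varepsilon+0^+),\qquad
g(\omega)=\frac1{2N}\Bigl\langle\mathrm{Tr}\,\frac{1+r_Rr_L}{1-r_Rr_L}\Bigr\rangle ,
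\tag{3}
$$

$$
r_L=\begin{pmatrix}r&0\\0&r^\dagger\end{pmatrix},\qquad
r_R=\begin{pmatrix}\rho&-i\sqrt{p-\rho^2}\\-i\sqrt{p-\rho^2}&\rho\end{pmatrix}.
\tag{4}
$$

With $y=1-\Gamma$ and $\alpha=\sqrt{1+\omega^2/\Delta^2}-\omega/\Delta$, the interface parameters are

$$
\rho=\frac{\sqrt y\,(1+\alpha^2)}{1+y\alpha^2},\qquad p=\frac{y+\alpha^2}{1+y\alpha^2}.
\tag{5}
$$

Equations (2)–(5) are the only physical input. We shall use the abbreviations

$$
\nu=\frac{N+1}2,\quad c=\frac{2-\Gamma}{\Gamma},\quad
G=\frac{\omega}{\sqrt{\omega^2+\Delta^2}},\quad
\kappa=\frac{1+G}2,\quad D_\pm=\frac{1+y\pm\Gamma G}{2}.
\tag{6}
$$

Then $\kappa=1/(1+\alpha^2)$, $\rho=\sqrt y/D_+$ and $p=D_-/D_+$. We treat $a$, $\Gamma$ and the BCS Green function $G$ as independent parameters.

The two blocks in the first column of $1-\zeta r_Rr_L$ commute, so

$$
\det(1-\zeta r_Rr_L)=\det\bigl[1-\zeta\rho\,(r+r^\dagger)+\zeta^2p\,rr^\dagger\bigr].
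\tag{7}
$$

Equation (3) states that $g=1-N^{-1}\partial_\zeta\langle\ln\det(1-\zeta r_Rr_L)\rangle$ at $\zeta=1$. The derivative can be transferred to the interface parameters. The operator

$$
\mathcal D=-2yG\,\partial_\Gamma-c\,(1-G^2)\,\partial_G ,
\tag{8}
$$

taken at fixed $a$, gives $\mathcal Dy=2Gy$ and $\mathcal DD_\pm=(G\mp1)D_\pm$. Hence $\mathcal D\rho=\rho$ and $\mathcal Dp=2p$, so that $\mathcal D$ acts on Eq. (7) as $\partial_\zeta$ does at $\zeta=1$.

Seen through the barrier, the wire has the reflection matrix $r'=(r-\sqrt y)(1-\sqrt y\,r)^{-1}$. Direct multiplication gives

$$
\begin{aligned}
(1-\sqrt y\,r)(1+\alpha^2r'r'^\dagger)(1-\sqrt y\,r^\dagger)&=\frac{D_+}{\kappa}\bigl[1-\rho(r+r^\dagger)+p\,rr^\dagger\bigr],\\
(1-\sqrt y\,r)(1-r'r'^\dagger)(1-\sqrt y\,r^\dagger)&=\Gamma\,(1-rr^\dagger).
\end{aligned}
\tag{9}
$$

Let $R_j'$ be the eigenvalues of $r'r'^\dagger$, and let $\lambda_j'=R_j'/(1-R_j')$. Dividing the determinants of the two lines we obtain

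$$
F\equiv\sum_j\ln\bigl[a\Gamma(\kappa+\lambda_j')\bigr]
=\ln\frac{\det(1-r_Rr_L)}{\det(1-rr^\dagger)}+N\ln(aD_+).
\tag{10}
$$

Since $\mathcal D\ln D_+=G-1$, it follows that

$$
g=G-\frac1N\,\mathcal D\langle F\rangle .
\tag{11}
$$

We shall extract $\langle F\rangle$ from the generating function $Z(s)=\langle e^{-sF}\rangle$, which is entire in $s$.

## III. Reflection eigenvalues behind the barrier

In this section we assume $\Gamma<1$ and write $b=a/\Gamma$. The case $\Gamma=1$ follows by continuity.

### A. An equivalent real symmetric matrix

In terms of the flat measure $dr$ on complex symmetric matrices with $\|r\|<1$, the ensemble (2) reads

$$
\exp\bigl[-a\,\mathrm{Tr}(1-rr^\dagger)^{-1}\bigr]\,\det(1-rr^\dagger)^{-N-1}dr .
$$

The measure $\det(1-rr^\dagger)^{-N-1}dr$ is invariant under the Möbius map $r\to r'$ [10]. (An analogous invariance was used for delay times in Ref. [7].) The inverse map is obtained by changing the sign of $\sqrt y$. The second line of Eq. (9) therefore gives

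$$
\Gamma(1-rr^\dagger)^{-1}=(1+\sqrt y\,r'^\dagger)(1-r'r'^\dagger)^{-1}(1+\sqrt y\,r').
$$

We substitute $r'=u'\sqrt{R'}u'^T$, take the trace, and integrate over $u'$:

$$
P(\lambda')\propto\prod_{i<j}|\lambda_i'-\lambda_j'|\;e^{-b(1+y)\mathrm{Tr}\lambda'}
\Bigl\langle e^{\,b\sqrt y\,\mathrm{Tr}\sqrt{\lambda'(1+\lambda')}\,(U+U^\dagger)}\Bigr\rangle_U .
\tag{12}
$$

Here $U=-u'^Tu'$ belongs to the circular orthogonal ensemble (COE).

The square root can be removed. The COE average of $\exp\mathrm{Tr}(A_1U+A_2U^\dagger)$ is unchanged by

$$
A_1\to d^TA_1d,\qquad A_2\to d^{-1}A_2(d^T)^{-1}
$$

for unitary $d$. By analyticity it is unchanged for every invertible $d$. The choice $d=[(1+\lambda')/\lambda']^{1/4}$ replaces the two square roots in Eq. (12) by $1+\lambda'$ and $\lambda'$. This step is a matrix version of the Dyson–Maleev representation of a spin [11].

With real orthogonal $d$ we may further replace $\lambda'$ by any real symmetric matrix $\Lambda$ with the same spectrum. The flat measure $d\Lambda$ supplies exactly the level repulsion in Eq. (12). Thus the $\lambda'_j$ are distributed as the eigenvalues of a real symmetric matrix $\Lambda>0$ with density

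$$
P(\Lambda)\propto e^{-b(1+y)\mathrm{Tr}\Lambda}\Bigl\langle e^{\,b\sqrt y\,\mathrm{Tr}[(1+\Lambda)U+\Lambda U^\dagger]}\Bigr\rangle_U .
\tag{13}
$$

### B. Laplace transform

The exponent in Eq. (13) is linear in $\Lambda$, and $U+U^\dagger$ is real symmetric. We can therefore use the standard integral over positive real symmetric matrices [12],

$$
\int_{V>0}dV\,\det V^{\,s-\nu}e^{-\mathrm{Tr}\,VA}=C_N(s)\det A^{-s},\qquad A>0,\quad\mathrm{Re}\,s>\nu-1,
\tag{14}
$$

where $C_N$ is the multivariate gamma function. At $s=\nu$ it gives, for $V\ge0$,

$$
L(V)\equiv\langle e^{-\mathrm{Tr}\,V\Lambda}\rangle\propto
\Bigl\langle\frac{e^{\,b\sqrt y\,\mathrm{Tr}\,U}}{\det(B-U-U^\dagger)^{\nu}}\Bigr\rangle_U,\qquad
B=\frac{1+y+V/b}{\sqrt y}>2 .
\tag{15}
$$

For complex symmetric $z$ with $\|z\|\le1$ we define the holomorphic functions

$$
\Phi(z)=(B-z)^{-1},\qquad h(z)=e^{\,b\sqrt y\,\mathrm{Tr}\,z}\det(B-z)^{-\nu}.
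$$

Note that $\|\Phi\|<1$. The average in Eq. (15) equals $\langle h(U)\det[1-\Phi(U)U^\dagger]^{-\nu}\rangle_U$. We evaluate it with two known results.

(i) Hua's expansion of the Cauchy kernel [10] states that, for $\|z\|<1$,

$$
\det(1-zU^\dagger)^{-\nu}=\sum_e e(z)\,\overline{e(U)} .
$$

The sum runs over a basis of homogeneous polynomials in the entries $z_{ij}$, $i\le j$, orthonormal with respect to the COE.

(ii) Good's inversion formula [13] applies to a holomorphic map $\Phi$ of a closed polydisc about the origin into its interior. It states that

$$
\sum_{\mathbf m}[z^{\mathbf m}]\,h(z)\Phi(z)^{\mathbf m}=\frac{h(w)}{\mathrm{Det}\,[1-\Phi'(w)]},
\tag{16}
$$

where $w$ is the fixed point of $\Phi$, $\mathbf m$ runs over all multi-indices, and $[z^{\mathbf m}]$ extracts a Taylor coefficient.

By (i) our average is $\sum_e\langle\overline{e(U)}\,h(U)\,e(\Phi(U))\rangle_U$. The terms of degree $k$ form the trace of a linear map on the homogeneous polynomials of degree $k$. This map sends $e$ to the degree-$k$ part of $h\cdot(e\circ\Phi)$. A trace does not depend on the basis, and in the basis of monomials the sum over $k$ becomes the left-hand side of Eq. (16).

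For large $B$ the hypothesis of (ii) holds. The fixed point is the solution of $w+w^{-1}=B$ with $0<w<1$. The derivative $\Phi'(w)$ acts as $\delta z\mapsto w\,\delta z\,w$, so its eigenvalues are $w_iw_j$ with $i\le j$. Therefore

$$
\Bigl\langle\frac{e^{\,b\sqrt y\,\mathrm{Tr}\,U}}{\det(B-U-U^\dagger)^{\nu}}\Bigr\rangle_U
=\frac{e^{\,b\sqrt y\,\mathrm{Tr}\,w}\,\det w^{\,\nu}}{\prod_{i\le j}(1-w_iw_j)} .
\tag{17}
$$

Both sides are real-analytic in $B$, so the identity holds for all $B>2$.

We parametrise the fixed point by a real symmetric matrix $T\ge0$:

$$
w=\frac{\sqrt y}{1+\Gamma T},\qquad
V=aT-\frac{ayT}{1+\Gamma T}=a\Gamma\,\frac{T(1+T)}{1+\Gamma T}.
\tag{18}
$$

The normalisation $L(0)=1$ then yields

$$
L(V)=\frac{\Gamma^{N\nu}\det(1+\Gamma T)^{-\nu}}{\prod_{i\le j}(1-w_iw_j)}\,
\exp\Bigl(-ay\,\mathrm{Tr}\frac{T}{1+\Gamma T}\Bigr).
\tag{19}
$$

### C. Generating function

Equation (14) with $A=\kappa+\Lambda$ gives

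$$
Z(s)=\frac{(a\Gamma)^{-Ns}}{C_N(s)}\int_{V>0}dV\,\det V^{\,s-\nu}e^{-\kappa\mathrm{Tr}V}L(V).
$$

The map $T\to V$ is a bijection of the positive matrices. Its Jacobian is the product of the divided differences of the scalar function $V(t)$ at the eigenvalues of $T$. By Eq. (18),

$$
dV=\prod_{i\le j}a\,(1-w_iw_j)\;dT .
$$

This product cancels the denominator of Eq. (19). The powers of $a$ and $\Gamma$ cancel as well, and we are left with

$$
Z(s)=\frac1{C_N(s)}\int_{T>0}dT\,\det T^{\,s-\nu}\det f_s(T),\qquad
f_s(t)=\Bigl(\frac{1+t}{1+\Gamma t}\Bigr)^{s}f(t),
\tag{20}
$$

$$
f(t)=\frac{e^{-aE(t)}}{(1+t)^{\nu}},\qquad
E(t)=\kappa t+\frac{y(1-\kappa)\,t}{1+\Gamma t}.
\tag{21}
$$

The barrier now enters only through a one-body weight. Equation (20) holds for $\mathrm{Re}\,s>\nu-1$, and it remains to continue it to $s=0$.

## IV. LDOS for any number of channels

We denote by $[\,\cdot\,]_m$ the Taylor polynomial of degree $m$ at $t=0$. We introduce $N$ functions

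$$
\varphi_\mu(t)=t^{\mu-1}f(t)\,[1/f]_m,\qquad
m=\tfrac{N-1}2-\mu,\qquad \mu=-\tfrac{N-1}2,\ldots,\tfrac{N-1}2 .
\tag{22}
$$

Their deformations are $\varphi^s_\mu=t^{s+\mu-1}f_s\,[1/f_s]_m$.

The polynomials $t^{N-1-m}[1/f_s]_m$ are related to the monomials $1,t,\ldots,t^{N-1}$ by a triangular matrix with unit diagonal. In terms of the ordered eigenvalues $t_i$ of $T$, the integrand of Eq. (20) together with the Vandermonde factor is therefore $\det[\varphi^s_\mu(t_i)]$. De Bruijn's formula [14] gives $Z(s)\propto\mathrm{Pf}\,M$, with a coefficient that depends only on $N$ and $s$, and

$$
M_{\mu\mu'}=\int_0^\infty\!\!dt\int_0^\infty\!\!dt'\,\mathrm{sgn}(t'-t)\,\varphi^s_\mu(t)\,\varphi^s_{\mu'}(t').
\tag{23}
$$

For odd $N$ the matrix $M$ is bordered by the vector $v_\mu=\int_0^\infty\varphi^s_\mu\,dt$.

The basis (22) is chosen so that each function has a single singular term:

$$
\varphi_\mu^s=\theta(1-t)\,t^{s+\mu-1}+\tilde\varphi_\mu,\qquad \tilde\varphi_\mu=O(t^{s+\nu-1})\quad\text{as }t\to0 .
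$$

The pure powers can be integrated explicitly,

$$
\int_0^1dt'\,\mathrm{sgn}(t'-t)\,t'^{\,s+\mu'-1}=\frac{1-2\min(t,1)^{s+\mu'}}{s+\mu'},
\tag{24}
$$

and two of them contribute $(\mu'-\mu)/[(s+\mu)(s+\mu')(2s+\mu+\mu')]$ to $M_{\mu\mu'}$. All remaining integrals converge for $\mathrm{Re}\,s>-1/2$, because $|\mu'|\le\nu-1$. This provides the continuation. For $\mu,\mu'\ne0$ we read off

$$
M_{\mu\mu'}=\frac{\delta_{\mu,-\mu'}}{\mu s}+\text{terms regular at }s=0 .
\tag{25}
$$

The pole does not depend on $\Gamma$ or $G$.

For even $N$ the index $\mu=0$ does not occur. Then $(M^{-1})_{\mu'\mu}=s\mu\,\delta_{\mu,-\mu'}+O(s^2)$, and

$$
\mathcal D\ln Z=\tfrac12\mathrm{Tr}\,M^{-1}\mathcal DM
=s\sum_\mu\int_0^\infty dt\,\chi_\mu\,\mathcal D\varphi_\mu+O(s^2).
\tag{26}
$$

Here $\chi_\mu(t)$ is the continuation to $s=0$ of $\mu\int dt'\,\mathrm{sgn}(t'-t)\varphi^s_{-\mu}(t')$, namely

$$
\chi_\mu(t)=t^{-\mu}+\mu\int_t^\infty\!\varphi_{-\mu}(t')\,dt'-\mu\int_0^t\bigl[\varphi_{-\mu}(t')-t'^{\,-\mu-1}\bigr]dt' .
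\tag{27}
$$

For odd $N$ there are additional poles: $v_0=1/s+O(1)$ and, by Eq. (24), $M_{\mu0}=-v_\mu/s+O(1)$. The other $v_\mu$ are regular. We subtract $(v_\mu/v_0)\varphi_0^s$ from each $\varphi^s_\mu$ with $\mu\neq0$. This reduces the bordered Pfaffian to $\pm v_0\,\mathrm{Pf}\,\hat M$, where

$$
\hat M_{\mu\mu'}=M_{\mu\mu'}+\frac{v_\mu M_{\mu'0}-v_{\mu'}M_{\mu0}}{v_0},\qquad\mu,\mu'\ne0 .
$$

The poles in the numerator cancel, so $\hat M=M+O(s)$. Hence $\mathrm{Pf}\,\hat M$ supplies the terms $\mu\ne0$ of Eq. (26). The term $\mu=0$ is supplied by $\mathcal D\ln v_0=s\int\mathcal D\varphi_0\,dt+O(s^2)$, since $\chi_0=1$. Equation (26) thus holds for both parities.

On the other hand, $\mathcal D\ln Z=-s\,\mathcal D\langle F\rangle+O(s^2)$. We insert this in Eq. (11) and write out $\mathcal D\varphi_\mu$. The result is

$$
\boxed{\;
g=G+\frac1N\sum_{\mu=-(N-1)/2}^{(N-1)/2}\int_0^\infty\!dt\;t^{\mu-1}f(t)\,\chi_\mu(t)\,
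\Bigl\{\psi(t)\,[1/f]_m-[\psi/f]_m\Bigr\}\;}
\tag{28}
$$

with $m=\frac{N-1}{2}-\mu$ and

$$
\psi(t)=-a\,\mathcal DE=a\,(1-G)\,t(1+t)\,\frac{D_++(1+y)\kappa\Gamma t}{(1+\Gamma t)^2}.
\tag{29}
$$

All integrals in Eqs. (27) and (28) converge absolutely. The integrands are bounded at the origin and decay exponentially at infinity. For $N=1$ the sum reduces to the single integral $\int_0^\infty dt\,\psi\,e^{-aE}/[t(1+t)]$.

Real energies are reached by a rotation of the contour. All integrands are analytic in the $t$-plane cut along the negative axis, and they decay as $e^{-a\kappa t}$. For $\mathrm{Re}\,\omega\ge0$ we have $\mathrm{Re}\,G\ge0$, hence $|\arg(a\kappa)|<\pi$. We may therefore take all integrals along the ray $\arg t=-\arg(a\kappa)$, which never meets the cut. On that ray one can set $\omega=-i\varepsilon$ directly. The real part of Eq. (28) is then the mean LDOS at any $\varepsilon>0$ other than the gap edge $\varepsilon=\Delta$.

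Finite sums of double integrals also describe the eigenvalue density of real correlated Wishart matrices, where they were obtained by supersymmetry [15]. That ensemble has a Laplace transform of product form from the outset. In the present problem the product form appears only after the cancellation of Sec. III C.

## V. Localised regime

### A. A sum rule

We now take $a\to0$ at fixed $N$, keeping $b=a/\Gamma$ bounded. The integral (28) is then controlled by large $t$.

At $a=0$ we have $f=(1+t)^{-\nu}$, so $\varphi_\mu\simeq\binom{\nu}{m}t^{-2}$ at large $t$. To find $\chi_\mu(\infty)$ we use the identity

$$
\frac{d}{dt}\bigl(f\,[1/f]_k\bigr)=-(\nu-k)\binom{\nu}{k}\frac{t^k}{(1+t)^{\nu+1}}
$$

with $k=N-1-m$, which is the degree that belongs to $\varphi_{-\mu}$. Integration by parts in Eq. (27) gives

$$
\chi_\mu(\infty)=(\nu-k)\binom\nu k\int_0^\infty\frac{t^{\nu-1}dt}{(1+t)^{\nu+1}}=\binom{\nu-1}{N-1-m}.
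$$

The sum over $\mu$ is a Vandermonde convolution,

$$
\sum_{m=0}^{N-1}\binom\nu m\binom{\nu-1}{N-1-m}=\binom N{N-1}=N .
\tag{30}
$$

For small nonzero $a$ the Taylor coefficients of $1/f$ change by $O(a)$, and those of $\psi/f$ are $O(a)$. Because of the $t^{-2}$ tail of $\varphi_{-\mu}$, the function $\chi_\mu$ changes by $O(a\ln a)$. The full integrand of Eq. (28), including $N^{-1}\sum_\mu$, is therefore $O(a)$ for $|t|<1$. For $|t|>1$ it equals

$$
\frac{e^{-aE}}{t^2}\Bigl\{\psi(t)\bigl[1+O(1/t)+O(a\ln a)\bigr]+O(a)\Bigr\}.
\tag{31}
$$

The leading term depends on $N$ only through $a$.

### B. Opaque barrier

Let $\Gamma\to0$ at fixed $b$ and $G$. With $z=1+\Gamma t$, Eq. (31) gives

$$
g=G+b(1-G)\int_1^\infty\!dz\,\frac{(1+G)z-G}{z^2}\,
\exp\Bigl[-\frac b2(z-1)\Bigl(1+G+\frac{1-G}z\Bigr)\Bigr].
\tag{32}
$$

Thus an $N$-channel wire behind an opaque barrier has the LDOS of a single-channel wire with scattering time $(N+1)\tau_s/2$.

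For $\varepsilon\ll\Delta$ we set $G=0$. The substitution $\eta=(z-1/z)/2$ gives

$$
g=b\int_0^\infty\frac{e^{-b\eta}\,d\eta}{\sqrt{1+\eta^2}} .
$$

At $b=-i\beta$ the real part is $\beta\int_0^\infty d\eta\,\sin(\beta\eta)/\sqrt{1+\eta^2}$, which is Eq. (1). An equivalent form is

$$
\bar n=\int_0^\beta dx\;e^{-x}\frac{\beta}{\sqrt{\beta^2-x^2}} .
\tag{33}
$$

The pseudogap is a superposition of BCS densities of states. Their gaps are exponentially distributed, with mean $\Gamma/[(N+1)\tau_s]$.

### C. Lowest energies

Let $\omega\to0$ at fixed $\Gamma$ and $\Delta$. The integrand of Eq. (28), divided by $a$, tends to a function that is real on the positive $t$-axis. By Eq. (31) this function has the tail $c/(2t)+O(t^{-2})$, which is cut off by $e^{-a\kappa t}$. Hence

$$
g=G+\tfrac12ca\,\bigl[\ln(1/a)+C+o(1)\bigr],
$$

with a real constant $C$. At $\omega=-i\varepsilon$ only the phase of the logarithm contributes to the leading real part:

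$$
\bar n\simeq\frac\pi4\,(N+1)\,\frac{2-\Gamma}{\Gamma}\,\varepsilon\tau_s .
\tag{34}
$$

This law was stated in Ref. [2], where it was derived for $N=1$ and for $\Gamma=1$. It is now established for all $N$ and $\Gamma$.

## VI. Weak-localisation correction

We finally take $N\to\infty$ at fixed real $\Omega=\omega\tau_s>0$. It is simplest to return to the generating function. We first show that two of its values determine $\langle F\rangle$ to the required accuracy.

### A. Reduction to two moments

By Eq. (2), the symmetric matrix $W=u\sqrt\lambda\,u^T$ is Gaussian with weight $e^{-a\mathrm{Tr}\,WW^\dagger}$, and

$$
r=W(1+W^\dagger W)^{-1/2}=\frac2\pi\int_0^\infty dx\,W(1+x^2+W^\dagger W)^{-1}.
$$

The resolvent identity shows that the first variation of $r$ is $O(\|\delta W\|_2)$ in the Hilbert–Schmidt norm. The second variation is $O(\|\delta W\|_2^2)$ in the trace norm. Up to a constant, $F$ is the sum of $\ln\det(1+WW^\dagger)$ and the logarithm of the determinant (7) at $\zeta=1$. The matrix on the right of Eq. (7) has a uniformly bounded inverse, by Eq. (9).

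Since $a\propto N$, it follows that $F$, as a function of standard Gaussian variables $\xi$, has a gradient of order one and a Hessian of operator norm $O(1/N)$.

We now use the argument behind the second-order Poincaré inequality [16]. Gaussian interpolation gives $\mathrm{Cov}(F,e^{-sF})=-s\langle Ke^{-sF}\rangle$, where

$$
K=\int_0^1dx\,\nabla F(\xi)\cdot\bigl\langle\nabla F(x\xi+\sqrt{1-x^2}\,\xi')\bigr\rangle_{\xi'}
$$

and $\xi'$ is an independent copy of $\xi$. The gradient of $K$ is $O(1/N)$, so its variance is $O(N^{-2})$. The exponential moments of $F-\langle F\rangle$ are bounded uniformly in $N$. The Cauchy–Schwarz inequality then gives $\partial_s\ln Z=-\langle F\rangle+s\langle K\rangle+O(1/N)$, and consequently

$$
\langle F\rangle=\ln Z(1)-4\ln Z(\tfrac12)+O(1/N).
\tag{35}
$$

### B. Saddle point

The distribution $\det T^{s-\nu}/C_N(s)$ is entire in $s$. At $s=k/2$ it is proportional to the image of the flat measure on real $N\times k$ matrices $Y$ under $T=YY^T$ [12]. Passing to $Y^TY$, we turn Eq. (20) into an integral over $k\times k$ matrices:

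$$
Z(k/2)\propto\int_{T>0}\frac{dT}{\det T^{\,1+k/2}}\,\det\Bigl(\frac{1+T}{1+\Gamma T}\Bigr)^{k/2}e^{-\nu\,\mathrm{Tr}\,S(T)},
\tag{36}
$$

where $S(t)=\ln(1+1/t)+2\Omega E(t)$. The stationary point of $S$ obeys

$$
2\Omega H(t)=1,\qquad H(t)=t(1+t)\Bigl[\kappa+\frac{y(1-\kappa)}{(1+\Gamma t)^2}\Bigr].
\tag{37}
$$

The function $H$ runs from $0$ to $\infty$ with $H'>0$. Hence $S$ has a unique minimum, which is non-degenerate.

Laplace's method gives $\ln Z(k/2)$ as a term linear in $k$ plus a term quadratic in $k$, up to a constant and $O(1/N)$. The linear term is $-k\,[\nu S+\ln t+\frac14\ln S'']$. The quadratic term drops out of Eq. (35). Since $S''=2\Omega H'/[t(1+t)]$ at the minimum, we find

$$
\langle F\rangle=(N+1)\,S(t)+\frac12\ln\frac{t^3H'(t)}{1+t}+\text{const}+O(1/N),
\tag{38}
$$

where the constant does not depend on $\Gamma$ or $G$.

The remainder is $O(1/N)$ locally uniformly in $\Gamma$ and $G$. By Eq. (10), each of its derivatives with respect to these parameters is $O(N)$. Interpolation between the two bounds shows that its first derivatives are $O(N^{-1+\delta})$ for any $\delta>0$. We may therefore apply $\mathcal D$ to Eq. (38).

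The first term gives the quasiclassical Green function,

$$
X=G-\frac{\mathcal DE}{H}=G+(1-G)\,\frac{D_++(1+y)\kappa\Gamma t}{\kappa(1+\Gamma t)^2+y(1-\kappa)} .
\tag{39}
$$

Through Eq. (37) we regard $X$ as a function of $\Omega$ at fixed $G$ and $\Gamma$.

For the second term we define $q=-\partial_t\mathcal DE/H'$. Since $-\mathcal DE=(X-G)H$ and $H=1/(2\Omega)$, we have

$$
q=X-G-\Omega\,\partial_\Omega X,\qquad q'=\frac{H'}{H}\,\Omega^2\partial_\Omega^2X .
$$

At fixed $t$ one has $\mathcal DH=-t(1+t)\,qH'$, so the saddle point moves by $\mathcal Dt=t(1+t)\,q$. The total derivative of $\ln H'$ is then $-[t(1+t)q]'$, and that of $\ln[t^3/(1+t)]$ is $(3+2t)q$. Their sum is $2q-t(1+t)q'$. Substitution in Eq. (11) yields

$$
g=X+\frac{X_1}{N}+O(N^{-2+\delta}),\qquad
X_1=\Omega\,\partial_\Omega X+\frac{t(1+t)H'}{2H}\,\Omega^2\partial^2_\Omega X .
\tag{40}
$$

This is the weak-localisation correction for arbitrary $\Gamma$ and $\Delta\tau_s$.

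### C. Energies well below the gap

For $G=0$ it is convenient to use the variable $\sigma=1+\Gamma t+y/(1+\Gamma t)$. Then $H=\sigma(\sigma-1-y)/(2\Gamma^2)$ and $X=(1+y)/\sigma$. Equation (37) becomes

$$
X^2=c^2\,\Omega\,(1-X).
\tag{41}
$$

This is the large-$N$ result of Ref. [2], shown there to agree with the Usadel equation. In the same variable one finds

$$
\frac{t(1+t)H'}{H}=\frac{2-X}{X}\sqrt{c^2-(c^2-1)X^2}.
$$

Differentiating Eq. (41) twice, we obtain from Eq. (40)

$$
X_1=\frac{X(1-X)}{2-X}-\frac{1-X}{(2-X)^2}\sqrt{c^2-(c^2-1)X^2}.
\tag{42}
$$

As an independent check one can expand the logarithm of Eq. (7) to fourth order in $W$ and apply Wick's theorem. For $G=0$ and any $N$ this gives

$$
g=1-\frac1{c^2\Omega}+\frac{1}{c^4\Omega^2}\Bigl[2-\frac{(c^2-1)(N+3)}{(N+1)^2}\Bigr]+O(\Omega^{-3}).
$$

The $1/N$ term agrees with the large-$\Omega$ limit of Eq. (42), which is $X_1\simeq-(c^2-1)/(c^4\Omega^2)$.

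The correction to the LDOS is defined, as usual, by continuing $X_1$ to $\Omega=-i\varepsilon\tau_s$. We have proved the remainder estimate in Eq. (40) only at imaginary energies, whereas Eq. (28) is exact at real energies too. For $\varepsilon\tau_s\ll c^{-2}$ the two leading orders in $1/N$ are

$$
\mathrm{Re}\Bigl(X+\frac{X_1}N\Bigr)\simeq\frac{2-\Gamma}{\Gamma}\Bigl(\sqrt{\frac{\varepsilon\tau_s}{2}}-\frac1{4N}\Bigr).
\tag{43}
$$

Weak localisation deepens the pseudogap, and the barrier amplifies the effect by the factor $(2-\Gamma)/\Gamma$. The two terms become comparable at $\varepsilon\sim1/(N^2\tau_s)$, where the expansion breaks down. For $\Gamma\sim1/N$ this scale reaches the width of the pseudogap itself, and the full result (28) is needed.

## VII. Conclusion

We have calculated the mean LDOS of a disordered wire at a superconducting tunnel contact, with time-reversal symmetry preserved. Equation (28) holds for any number of channels, any transparency and any value of $\Delta\tau_s$, both below and above the gap. It covers the whole range between the three cases solved in Ref. [2].

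The solution rests on the Laplace transform (19) of the reflection eigenvalues seen through the barrier. Its only non-factorising term is a Jacobian. The moments of the spectral determinant (10) are therefore Pfaffians, which can be continued to $s=0$ without approximation.

For an opaque barrier the pseudogap has the shape (1) for every $N$, with width $\Gamma/[(N+1)\tau_s]$. For many channels the leading correction to the quasiclassical theory is given by Eqs. (40) and (42). Our derivation uses the equality of the tunnel probabilities and the absence of disorder between the observation point and the barrier. Unequal probabilities and distances beyond the mean free path remain open.

## References

[1] K. D. Usadel, Phys. Rev. Lett. **25**, 507 (1970); W. Belzig, C. Bruder, and G. Schön, Phys. Rev. B **54**, 9443 (1996).

[2] M. Titov and H. Schomerus, Phys. Rev. B **67**, 024410 (2003); arXiv:cond-mat/0208107.

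[3] A. Altland, B. D. Simons, and D. Taras-Semchuk, Adv. Phys. **49**, 321 (2000).

[4] M. A. Skvortsov, P. M. Ostrovsky, D. A. Ivanov, and Ya. V. Fominov, Phys. Rev. B **87**, 104502 (2013); see also D. A. Ivanov, P. M. Ostrovsky, and M. A. Skvortsov, EPL **106**, 37006 (2014).

[5] E. Khalaf and P. M. Ostrovsky, Phys. Rev. Lett. **119**, 106601 (2017).

[6] D. V. Savin and H.-J. Sommers, Phys. Rev. E **68**, 036211 (2003).

[7] A. Grabsch, D. V. Savin, and C. Texier, J. Phys. A **51**, 404001 (2018).

[8] C. W. J. Beenakker, J. C. J. Paasschens, and P. W. Brouwer, Phys. Rev. Lett. **76**, 1368 (1996); N. A. Bruce and J. T. Chalker, J. Phys. A **29**, 3761 (1996).

[9] In the variables $\sigma_j=2a\lambda_j$ of Ref. [2] the weight is $e^{-\sigma_j/2}$. This weight underlies the one-point densities used there. The exponent $\sigma_j/4$ in the joint density of that paper is a misprint.

[10] L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains* (American Mathematical Society, Providence, 1963).

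[11] F. J. Dyson, Phys. Rev. **102**, 1217 (1956); S. V. Maleev, Sov. Phys. JETP **6**, 776 (1958).

[12] J. Faraut and A. Korányi, *Analysis on Symmetric Cones* (Clarendon, Oxford, 1994), Chap. VII.

[13] I. J. Good, Proc. Cambridge Philos. Soc. **56**, 367 (1960). Reading such a sum as the trace of a composition operator is the idea of the fixed-point formula of M. F. Atiyah and R. Bott, Ann. Math. **88**, 451 (1968).

[14] N. G. de Bruijn, J. Indian Math. Soc. **19**, 133 (1955).

[15] C. Recher, M. Kieburg, T. Guhr, and M. R. Zirnbauer, J. Stat. Phys. **148**, 981 (2012).

[16] S. Chatterjee, Probab. Theory Relat. Fields **143**, 1 (2009).
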